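\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KL}{\operatorname{KL}}

\title{A second moment proof of the uniform ergodicity\\ of the particle Gibbs sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The particle Gibbs (PG) sampler turns a particle filter into a Markov kernel that preserves the joint smoothing distribution of a state space model. Lindsten, Douc and Moulines proved that this kernel dominates an explicit multiple of its target. We give a short proof of their theorem, with the same constant and no extra assumption. It consists of one induction, which bounds a second moment of the unnormalized particle measure by its first moment, and one application of the Cauchy--Schwarz inequality. We also reprove, in a slightly stronger form, their result on the number of particles needed under a moment assumption. A three-state example shows that the constant cannot be improved.

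\medskip
\noindent\textit{Keywords:} Particle Gibbs, Conditional sequential Monte Carlo, Minorization, Second moment method, State space models
\end{abstract}

\section{Introduction}

In a state space model, the law of the hidden states $X_{0:T}$ given the observations $Y_{0:T}$ is called the \emph{joint smoothing distribution} (JSD). It can rarely be sampled directly. The particle Gibbs (PG) sampler of \citet{ADH} is a Markov chain on trajectories that leaves the JSD invariant. To make a transition, one runs a sequential Monte Carlo (SMC) algorithm with $N$ particles, one of which is pinned to the current trajectory, and then selects one of the resulting paths.

\citet{CS} showed by coupling that this chain is uniformly ergodic. An explicit minorization of the kernel by the JSD was found independently by \citet*{LDM} and \citet*{ALV}, and \citet{HR} extended the method of the latter to adaptive resampling. Under stability assumptions on the model, related rates follow from expansions in $1/N$ \citep{DKP,CDJ} and from telescoping decompositions \citep{KS}. For the variant with backward sampling, couplings give a much better dependence on $T$ under strong mixing \citep{LSV,KLSV}.

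Our subject is the main theorem of \citet{LDM}, which needs no mixing assumption. We know of two routes to a constant of its form. \citet{LDM} bound the expectation of a ratio of particle sums by applying Jensen's inequality at every time step. Each step alters the denominator, and most of their proof is spent setting up, comparing and solving three backward recursions that track it. \citet{ALV} decompose the kernel over ancestral lineages and change measure to a second particle system, in which two trajectories are pinned. They then expand the mean of the likelihood estimate in that system as a sum over subsets of times.

The proof given here needs none of these constructions. The kernel is the mean of $\Gamma_T(D)/\Gamma_T(\one)$, where $\Gamma_T$ is the unnormalized particle measure. By the Cauchy--Schwarz inequality, it is enough to show that
\[
\E[\Gamma_T(D)\,\Gamma_T(\one)]\le C_T\,\E[\Gamma_T(D)]
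\]
for a suitable constant $C_T$. Once $\one$ is replaced by any member of a finite family of likelihood functions, this inequality reproduces itself from one time step to the next. Each step contributes exactly one factor of the final constant, so no recursion is left to solve.

Several ingredients are borrowed. Unnormalized particle measures and their first moments are classical \citep{DM}; see \citet{DKP} and \citet{CDJ} for the case of a pinned trajectory. Their second moments were studied, for ordinary SMC, by \citet{CDG}. Bounding two of the $N$ weights by a supremum and averaging the other $N-2$ is a step in both earlier proofs. The idea that mixing is governed by a biased mean of the likelihood estimate is due to \citet{ALV}, and our mixed moment plays the part of their doubly conditional expectation. The contribution of this note is the reduction to a moment inequality within the original particle system, and the induction that proves it.

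Sections~\ref{sec:notation} and~\ref{sec:pg} define the model and the sampler. Section~\ref{sec:main} states the minorization and its consequence under a moment assumption, and Section~\ref{sec:example} shows that the constant is sharp. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Notations and problem statement}\label{sec:notation}

Consider a hidden Markov model with state space $(\X,\mathcal X)$, initial distribution $\mu$ and transition kernel $M$. Given $X_t=x$, the observation $Y_t\in\Y$ has density $g(x,\cdot)$ with respect to a $\sigma$-finite measure $\kappa$. Fix a record $Y_{0:T}$ and set
\[
Q_0(x_{-1},\rmd x_0)=\mu(\rmd x_0)g(x_0,Y_0),\qquad
Q_t(x_{t-1},\rmd x_t)=M(x_{t-1},\rmd x_t)g(x_t,Y_t),\quad t\ge1,
\]
where $x_{-1}$ is a dummy argument. These kernels act on functions of paths by integrating out the last coordinate:
\[
Q_tf(x_{0:t-1})=\int Q_t(x_{t-1},\rmd x_t)f(x_{0:t}).
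\]
The space $\X^0$ consists of the empty path alone, and a function on it is a number. Write $Q_{t:s}=Q_t\cdots Q_s$, which is the identity if $s<t$. All functions are measurable, $\one$ is the function equal to one, and $|\cdot|_\infty$ is the supremum norm.

The likelihood of $Y_{0:t}$ is $Z_t=p_\mu(Y_{0:t})=Q_{0:t}\one$, with $Z_{-1}=1$. We take $0<Z_t<\infty$, so that the predictive likelihoods $p_\mu(Y_{t:s}\mid Y_{0:t-1})=Z_s/Z_{t-1}$ are defined. The problem is to sample from the JSD,
\[
\phi_T(D)=Q_{0:T}\one_D/Z_T,\qquad D\in\mathcal X^{\otimes(T+1)}.
\]

\section{The particle Gibbs sampler}\label{sec:pg}

For each $t$, choose a Markov proposal kernel $R_t$ and a weight function $w_t\ge0$, which may depend on $Y_t$, such that
\begin{equation}\label{eq:weight}
Q_t(x_{t-1},\rmd x_t)=R_t(x_{t-1},\rmd x_t)\,w_t(x_{t-1},x_t).
\end{equation}
Thus $R_0$ is a probability measure and $w_0$ is a function of $x_0$. The bootstrap filter has $R_0=\mu$, $R_t=M$ for $t\ge1$, and $w_t=g(x_t,Y_t)$.

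Let $N\ge2$ and let $x'_{0:T}$ be a reference trajectory. For $t=0,\dots,T$, the sampler builds paths $X^1_{0:t},\dots,X^N_{0:t}$ and weights $\omega^1_t,\dots,\omega^N_t$ as follows.
\begin{enumerate}[label=(\roman*)]
\item Each \emph{free} particle $i<N$ picks an ancestor $X^j_{0:t-1}$, $1\le j\le N$, with probability proportional to $\omega^j_{t-1}$, and extends it by a draw from $R_t$. The free particles do so independently, given the past. At $t=0$ the ancestor is the empty path.
\item The last particle is $X^N_{0:t}=x'_{0:t}$.
\item The weight $\omega^i_t$ is the value of $w_t$ at the last two states of $X^i_{0:t}$.
\end{enumerate}
The output is one of the final paths, chosen with probability proportional to its weight. Its law is the PG kernel,
\begin{equation}\label{eq:kernel}
P_{T,N}(x'_{0:T},D)=\E\left[\frac{\sum_{i=1}^N\omega_T^i\one_D(X^i_{0:T})}{\sum_{i=1}^N\omega^i_T}\right].
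\end{equation}
Here $\E$ averages over the randomness of the algorithm. We write $\E_t$ for the conditional expectation given all particles up to time $t$, and $\E_{-1}=\E$.

\citet{ADH} proved that $\phi_TP_{T,N}=\phi_T$. We use this fact only in Corollary~\ref{cor:ergodic}.

\section{Main result}\label{sec:main}

We first state the minorization, which holds for each record of observations. We then let the record be random and ask how fast $N$ should grow with $T$.

\subsection{Minorization condition}

For $0\le t\le T$, let
\begin{equation}\label{eq:B}
B_{t,T}=\max_{t\le s\le T}\frac{|w_t|_\infty\,|Q_{t+1:s}\one|_\infty}{p_\mu(Y_{t:s}\mid Y_{0:t-1})}.
\end{equation}
The following is Theorem~1 of \citet{LDM}.

\begin{theorem}\label{thm:main}
For every reference trajectory $x'_{0:T}$ and every $D\in\mathcal X^{\otimes(T+1)}$,
\[
P_{T,N}(x'_{0:T},D)\ge\epsilon_{T,N}\,\phi_T(D),
\qquad\text{where}\qquad
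\epsilon_{T,N}=\prod_{t=0}^T\frac{N-1}{2B_{t,T}+N-2}.
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof1}. In outline, we scale the weighted particles to a random measure $\Gamma_T$ whose mean dominates $\phi_T$. In a product of two particle sums, each particle meets $N-2$ free particles that are conditionally independent of it, and two other particles whose contributions are at most $B_{t,T}$. This count gives $\E[\Gamma_T(D)\Gamma_T(\one)]\le\epsilon_{T,N}^{-1}\E[\Gamma_T(D)]$, and the Cauchy--Schwarz inequality does the rest.
\end{proof}

\begin{corollary}\label{cor:ergodic}
If $w_0,\dots,w_T$ are bounded, then
\[
\epsilon_{T,N}\ge\exp\Big(-\sum_{t=0}^T\frac{2B_{t,T}-1}{N-1}\Big)>0,
\]
and $|P_{T,N}^k(x'_{0:T},D)-\phi_T(D)|\le(1-\epsilon_{T,N})^k$ for all $x'_{0:T}$, $D$ and $k\ge1$.
\end{corollary}

\begin{proof}
Since $Q_t\one\le|w_t|_\infty$, every $B_{t,T}$ is finite, and the first bound follows from $1+u\le e^u$. With $\epsilon=\epsilon_{T,N}$, write $P_{T,N}=\epsilon\phi_T+(1-\epsilon)S$, where $S$ is a Markov kernel that preserves $\phi_T$. Then $P_{T,N}^k-\phi_T=(1-\epsilon)^k(S^k-\phi_T)$.
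\end{proof}

In particular, if the $B_{t,T}$ are bounded uniformly in $t$ and $T$, then taking $N$ proportional to $T$ keeps $\epsilon_{T,N}$ away from zero. This is the situation under the strong mixing conditions of \citet[Section~4.2]{LDM}.

\subsection{Moment assumption}

Now consider a family of models $(M^\theta,g^\theta)$, $\theta\in\Theta$, each with its own proposals. Let $\PP^\theta_\mu$ and $\E^\theta_\mu$ refer to the states and observations under the parameter $\theta$, with $X_0\sim\mu$. Let $p^\theta_{\mu,t}(y_{t:s})$ be the corresponding marginal density of $Y_{t:s}$. The assumptions below are those of \citet{LDM}, with their two moment conditions written as one.

\begin{enumerate}[label=(A-\arabic*),leftmargin=*]
\item\label{A1} Each $M^\theta$ has a unique stationary distribution $\pi^\theta$.
\item\label{A2} For some constant $\sigma_+$ and some $\sigma$-finite measure $\lambda$, we have $M^\theta(x,\cdot)\le\sigma_+\lambda$ for all $\theta$ and $x$.
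\item\label{A3} The densities $g^\theta$ and $m^\theta(x,\cdot)=\rmd M^\theta(x,\cdot)/\rmd\lambda$ are everywhere positive.
\item\label{A4} There are an integer $\ell_\star\ge1$ and constants $\alpha\in(0,1)$ and $K<\infty$ such that
\[
\E^\theta_\mu\Big[\big(U^\theta_{t,\ell}/p^\theta_{\mu,t}(Y_{t:t+\ell})\big)^\alpha\Big]\le K
\qquad\text{for all }\theta\in\Theta,\ t\ge0,\ 0\le\ell\le\ell_\star,
\]
where $U^\theta_{t,\ell}$ is the following function of $Y_{t:t+\ell}$:
\[
U^\theta_{t,\ell}=
\begin{cases}
|w^\theta_t|_\infty\,|Q^\theta_{t+1:t+\ell}\one|_\infty, & \ell<\ell_\star,\\[3pt]
\sigma_+|w^\theta_t|_\infty\int\lambda(\rmd x)\,g^\theta(x,Y_{t+1})\,Q^\theta_{t+2:t+\ell}\one(x), & \ell\ge\ell_\star.
\end{cases}
\]
\end{enumerate}

The data come from the stationary model with parameter $\theta_\star\in\Theta$, whose probability and expectation we denote by $\bar\PP$ and $\bar\E$. The sampler is run with a deterministic parameter $\theta_T$ and the initial distribution $\mu$. Write $\KL$ for the Kullback--Leibler divergence, and set
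\[
\Delta(\theta)=\bar\E\left[\ln\frac{m^{\theta_\star}(X_0,X_1)\,g^{\theta_\star}(X_1,Y_1)}{m^{\theta}(X_0,X_1)\,g^{\theta}(X_1,Y_1)}\right].
\]

\begin{theorem}\label{thm:moment}
Assume \ref{A1}--\ref{A4}, $\KL(\pi^{\theta_\star}\|\mu)<\infty$ and $\limsup_{T\to\infty}T\Delta(\theta_T)<\infty$. Let $N_T\ge2$ be integers. If $T/N_T^\alpha$ is bounded, then $\{\epsilon^{-1}_{T,N_T}(\theta_T)\}_{T\ge1}$ is tight under $\bar\PP$. If $T/N_T^\alpha\to0$, then $\epsilon_{T,N_T}(\theta_T)\to1$ in $\bar\PP$-probability.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof2}.
\end{proof}

\begin{remark}
Theorem~6 of \citet{LDM} asserts tightness when $N_T\sim T^{1/\gamma}$ with $0<\gamma<\alpha$. Theorem~\ref{thm:moment} contains this statement and also allows $\gamma=\alpha$.
\end{remark}

\section{Example}\label{sec:example}

We show that no larger function of $N$ and $B_{0,T},\dots,B_{T,T}$ can replace $\epsilon_{T,N}$ in Theorem~\ref{thm:main}. Fix $b_0,\dots,b_T\ge1$ and a small $\delta>0$. Let the states be independent on $\X=\{0,1,2\}$, with $\mu=M(x,\cdot)=(1-2\delta,\delta,\delta)$, and put
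\[
u_t(0)=\frac{1-2\delta b_t}{1-2\delta},\qquad u_t(1)=u_t(2)=b_t.
\]
Take $\Y=\{0,\dots,T+1\}$ and $g(x,t)=c\,u_t(x)$ for $t\le T$, where $c>0$ is small and the remaining mass is placed at $T+1$. Use the record $Y_t=t$ and the bootstrap filter. Since $\mu(u_t)=1$, we have $B_{t,T}=b_t$.

Let $x'_{0:T}=(1,\dots,1)$ and $D=\{(2,\dots,2)\}$, so that $\phi_T(D)=\prod_t\delta b_t$. The output can lie in $D$ only if, at every time, some free particle draws the state $2$. With probability $((N-1)\delta)^{T+1}(1+O(\delta))$, exactly one does so at each time and all the others draw $0$. Given such a configuration, the output lies in $D$ with probability $\prod_tb_t/(2b_t+(N-2)u_t(0))$. The other configurations contribute $O(\delta^{T+2})$. Hence
\[
\lim_{\delta\to0}\frac{P_{T,N}(x'_{0:T},D)}{\phi_T(D)}=\prod_{t=0}^T\frac{N-1}{2b_t+N-2}=\epsilon_{T,N}.
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

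We may assume that all $B_{t,T}$ are finite, since otherwise $\epsilon_{T,N}=0$. Multiplying $Q_t$ and $w_t$ by $Z_{t-1}/Z_t$ changes neither the sampler, nor $\phi_T$, nor the $B_{t,T}$. We may therefore also assume that $Z_t=Q_{0:t}\one=1$ for all $t$.

For $-1\le t\le T$, let $\cH_t=\{Q_{t+1:s}\one:t\le s\le T\}$. Each $\cH_t$ contains $\one$, and $\cH_{-1}=\{\one\}$ by the normalization. For $t\ge0$, the definition of $\cH_t$ and \eqref{eq:B} give
\begin{equation}\label{eq:H}
Q_th\in\cH_{t-1}\quad\text{and}\quad w_th\le B_{t,T},\qquad h\in\cH_t.
\end{equation}

Let $\Gamma_{-1}$ be the unit mass on the empty path, and define the unnormalized particle measures by
\[
\Gamma_t=\sum_{i=1}^N\Gamma^i_t,\qquad
\Gamma^i_t(f)=\frac{\Gamma_{t-1}(\one)}{N-1}\,\omega^i_t\,f(X^i_{0:t}).
\]
Given the past, $\Gamma_t^1,\dots,\Gamma_t^N$ are independent. A free particle draws its ancestor from $\Gamma_{t-1}/\Gamma_{t-1}(\one)$, so \eqref{eq:weight} gives, for $f\ge0$,
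\begin{equation}\label{eq:free}
\E_{t-1}[\Gamma^i_t(f)]=\frac{\Gamma_{t-1}(Q_tf)}{N-1},\qquad i<N.
\end{equation}
Summing over the free particles and adding the reference particle, we get
\begin{equation}\label{eq:mean}
\E_{t-1}[\Gamma_t(f)]=\Gamma_{t-1}(\tilde f),\qquad\text{where}\qquad
\tilde f=Q_tf+\frac{w_t(x'_{t-1},x'_t)f(x'_{0:t})}{N-1}\,\one .
\end{equation}
The function $\tilde f$ is deterministic and $\tilde f\ge Q_tf$. By iteration,
\begin{equation}\label{eq:first}
\E[\Gamma_T(D)]\ge Q_{0:T}\one_D=\phi_T(D).
\end{equation}

\begin{lemma}\label{lem:second}
For $-1\le t\le T$, every $f\ge0$ on $\X^{t+1}$ and every $h\in\cH_t$,
\[
\E[\Gamma_t(f)\,\Gamma_t(h)]\le C_t\,\E[\Gamma_t(f)],\qquad\text{where}\qquad
C_t=\prod_{s=0}^t\frac{2B_{s,T}+N-2}{N-1}.
\]
\end{lemma}

\begin{proof}
For $t=-1$ we have $h=\one$ and $C_{-1}=1$, so the two sides are equal. Let $t\ge0$ and assume the claim at time $t-1$. Fix $i\in\{1,\dots,N\}$ and choose $N-2$ free particles other than $i$. Their terms in $\Gamma_t(h)$ are conditionally independent of $\Gamma^i_t(f)$, with means given by \eqref{eq:free}. By \eqref{eq:H}, each of the two remaining terms is at most $B_{t,T}\Gamma_{t-1}(\one)/(N-1)$. Thus
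\[
\E_{t-1}[\Gamma^i_t(f)\,\Gamma_t(h)]\le\E_{t-1}[\Gamma^i_t(f)]\;
\frac{(N-2)\,\Gamma_{t-1}(Q_th)+2B_{t,T}\,\Gamma_{t-1}(\one)}{N-1}.
\]
Sum over $i$, use \eqref{eq:mean} and take expectations:
\[
\E[\Gamma_t(f)\,\Gamma_t(h)]\le
\frac{N-2}{N-1}\,\E[\Gamma_{t-1}(\tilde f)\,\Gamma_{t-1}(Q_th)]
+\frac{2B_{t,T}}{N-1}\,\E[\Gamma_{t-1}(\tilde f)\,\Gamma_{t-1}(\one)].
\]
Both $Q_th$ and $\one$ belong to $\cH_{t-1}$. Each expectation on the right is therefore at most $C_{t-1}\E[\Gamma_{t-1}(\tilde f)]=C_{t-1}\E[\Gamma_t(f)]$, which proves the claim at time $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Cauchy--Schwarz inequality, \eqref{eq:kernel}, and Lemma~\ref{lem:second} with $f=\one_D$ and $h=\one$,
\[
\big(\E[\Gamma_T(D)]\big)^2
\le\E\left[\frac{\Gamma_T(D)}{\Gamma_T(\one)}\right]\E[\Gamma_T(D)\,\Gamma_T(\one)]
\le P_{T,N}(x'_{0:T},D)\;C_T\,\E[\Gamma_T(D)].
\]
The weights are bounded by \eqref{eq:H}, so $\E[\Gamma_T(D)]$ is finite. Since $C_T=\epsilon_{T,N}^{-1}$, we conclude with \eqref{eq:first} that
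\[
P_{T,N}(x'_{0:T},D)\ge\epsilon_{T,N}\,\E[\Gamma_T(D)]\ge\epsilon_{T,N}\,\phi_T(D).\qedhere
\]
\end{proof}

\begin{remark}
The description of the sampler presumes that the $N$ weights never vanish together. If they do, the run may be completed in any way. Indeed, $\Gamma_t=0$ from then on, and the proof stands with the convention $0/0=0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:moment}}\label{sec:proof2}

We first treat data drawn from the model that the sampler uses. The moment comparison and the martingale in the next proof are those of \citet[Lemmas~15--17]{LDM}, and we repeat the arguments for completeness. We depart from their proof by integrating the resulting tail bound against a logarithm, which gives the endpoint $\gamma=\alpha$.

\begin{lemma}\label{lem:log}
Under \ref{A2}--\ref{A4}, there is a constant $c\in(0,\infty)$ such that, for all $\theta$, $T$ and $N\ge2$,
\[
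\E^\theta_\mu\big[\ln\epsilon^{-1}_{T,N}(\theta)\big]\le c\,(T+1)/(N-1)^\alpha.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $\theta$, and drop $\theta$ from the notation. Put $V_\ell=U_{t,\ell}/p_\mu(Y_{t:t+\ell}\mid Y_{0:t-1})$. By \ref{A2}, $B_{t,T}\le\sup_{\ell\ge0}V_\ell$.

For $\ell\le\ell_\star$, condition on $Y_{0:t-1}$ and use the concavity of $u\mapsto u^{1-\alpha}$, followed by \ref{A4}:
\begin{align*}
\E_\mu[V_\ell^\alpha]
&=\int U_{t,\ell}(y)^\alpha\,\E_\mu\big[p_\mu(y\mid Y_{0:t-1})^{1-\alpha}\big]\,\kappa^{\otimes(\ell+1)}(\rmd y)\\
&\le\int U_{t,\ell}(y)^\alpha\,p_{\mu,t}(y)^{1-\alpha}\,\kappa^{\otimes(\ell+1)}(\rmd y)\le K.
\end{align*}

For $\ell\ge\ell_\star$, integrating $U_{t,\ell+1}$ over its last observation with respect to $\kappa$ gives $U_{t,\ell}$, because $\int g(x,y)\kappa(\rmd y)=1$. The conditional density of that observation cancels the extra factor in the denominator of $V_{\ell+1}$, so $\E_\mu[V_{\ell+1}\mid Y_{0:t+\ell}]=V_\ell$. By concavity, $(V_\ell^\alpha)_{\ell\ge\ell_\star}$ is a nonnegative supermartingale. The maximal inequality for this sequence and Markov's inequality for each $\ell<\ell_\star$ yield
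\[
\PP_\mu(B_{t,T}>u)\le(\ell_\star+1)K\,u^{-\alpha},\qquad u>0.
\]
Consequently,
\[
\E_\mu\Big[\ln\Big(1+\frac{2B_{t,T}}{N-1}\Big)\Big]
=\int_0^\infty\PP_\mu\Big(\frac{2B_{t,T}}{N-1}>v\Big)\frac{\rmd v}{1+v}
\le\frac{2^\alpha(\ell_\star+1)K}{(N-1)^\alpha}\int_0^\infty\frac{\rmd v}{v^\alpha(1+v)}.
\]
The last integral is finite since $0<\alpha<1$. The $t$th factor of $\epsilon_{T,N}^{-1}$ is at most $1+2B_{t,T}/(N-1)$, so summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Set $L_T=\ln\epsilon^{-1}_{T,N_T}(\theta_T)$ and $\delta_T=c(T+1)/(N_T-1)^\alpha$. Theorem~\ref{thm:main} with $D=\X^{T+1}$ shows that $L_T\ge0$. Hence Lemma~\ref{lem:log} gives $\PP^{\theta_T}_\mu(L_T>a)\le\delta_T/a$ for all $a>0$.

By the chain rule and stationarity, the divergence of the law of $(X_{0:T},Y_{0:T})$ under $\bar\PP$ from its law under $\PP^{\theta_T}_\mu$ is at most $\KL(\pi^{\theta_\star}\|\mu)+(T+1)\Delta(\theta_T)$. By assumption, this is at most some constant $H$ for all $T$ beyond some $T_0$. We use the standard entropy inequality
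\[
\nu(A)\ln\frac1{\nu'(A)}\le\KL(\nu\|\nu')+\ln2,
\]
which follows by restricting the probability measures $\nu$ and $\nu'$ to the partition $\{A,A^c\}$. With $A=\{L_T>a\}$, it gives
\[
\bar\PP(L_T>a)\le\frac{H+\ln2}{\ln(a/\delta_T)},\qquad T\ge T_0,\quad a>\delta_T.
\]
If $T/N_T^\alpha\to0$, then $\delta_T\to0$, and so $L_T\to0$ in $\bar\PP$-probability. If $T/N_T^\alpha$ is bounded, then so is $\delta_T$, and $\{L_T\}_{T\ge T_0}$ is tight.

Each of the finitely many remaining $L_T$ is finite $\PP^{\theta_T}_\mu$-almost surely. Under that law $Y_{0:T}$ has a positive density, by \ref{A3}, so $L_T$ is also finite $\bar\PP$-almost surely. The whole sequence $\{L_T\}_{T\ge1}$ is therefore tight, and so is $\{e^{L_T}\}_{T\ge1}$.
\end{proof}

\end{document}
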